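# The Conjugate Filtration and Frobenius Slopes in Rigid Analytic de Rham Cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be the generic fibre of a proper strictly semistable formal scheme in mixed characteristic. The Poincaré lemma fails on $X$, so the truncations $\tau_{\le q}\Omega_X^\bullet$ define a nontrivial filtration $G_q$ on $H^*_{dR}(X)$. It depends only on $X$ and contains the Čech filtration of every semistable model. We show that $G_q$ contains all classes of Hyodo–Kato slope $<q$ and involves no slope $>q$. For good reduction over $\overline{\mathbb F}_p$ we determine $G_q$ completely: its part of slope $q$ is given by the coniveau filtration of the special fibre, and in degree $2q$ by algebraic cycles. We also recover the whole slope filtration from $X$, through the growth of norms of Čech–de Rham cocycles.

## Introduction

Let $A$ be a complete discrete valuation ring of mixed characteristic $(0,p)$ with fraction field $K$ and perfect residue field $k$. Let $\mathcal X$ be a proper strictly semistable formal $A$-scheme of pure relative dimension $d$, with special fibre $Y$ and rigid generic fibre $X$. The Hyodo–Kato isomorphism gives $H^i=H^i_{dR}(X)$ a monodromy operator $N$ and a decomposition $H^i=\bigoplus_\lambda H^i_\lambda$ by Frobenius slopes. Both are constructed on $Y$, and one would like to see them on $X$.

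Grosse-Klönne [GK2] studied this question through the covering of $X$ by the tubes of the components of $Y$. He showed that the resulting Čech filtration satisfies $N(F_C^r)\subset F_C^{r+1}$. For quotients of Drinfel'd's symmetric space, $F_C^\bullet$ is the slope filtration in the middle degree [GK1]. In general, however, it depends on the model, and for a smooth model it is trivial.

We consider instead the *conjugate filtration*
$$G_qH^i=\operatorname{Im}\big(H^i(X,\tau_{\le q}\Omega^\bullet_X)\longrightarrow H^i\big),$$
formed in the admissible topology of $X$. For example, a Čech–de Rham cocycle involving no form of degree $>q$ has its class in $G_q$. One has $F_C^rH^i\subset G_{i-r}H^i$ for every semistable model. On a complex manifold the analogous filtration is trivial. In the Zariski topology of a complex variety it is the coniveau filtration [BlO], whose description is the subject of the generalized Hodge conjecture. In the rigid analytic case we prove (cf. 3.4):

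**Theorem:** *For all $i$ and $q$ we have $H^i_{<q}\subset G_qH^i\subset H^i_{\le q}$.*

Only the slope $q$ itself remains undecided. For good reduction it is governed by the geometry of $Y$. Let $\operatorname{Con}^c\subset H^i_{crys}(Y)_{\mathbb Q}$ be spanned by the Gysin images from smooth projective varieties of dimension $d-c$ mapping to $Y$. We prove (cf. 5.5):

**Theorem:** *Suppose that $\mathcal X$ is smooth and $k=\overline{\mathbb F}_p$. Then for $q<i$,*
$$G_qH^i=H^i_{<q}\oplus\big(H^i_q\cap(\operatorname{Con}^{i-q}\otimes K)\big).$$
*In particular, a class of degree $2q$ and slope $q$ comes from $H^{2q}(X,\tau_{\le q}\Omega_X^\bullet)$ if and only if it is a $K$-linear combination of classes of algebraic cycles on $Y$.*

Thus the Tate conjecture for $Y$ becomes a statement about solving $d\eta=\omega$ locally on $X$ (cf. 5.6).

The slopes themselves can also be read off from $X$. Fix a finite affinoid covering. For a Čech–de Rham cochain $c$ whose component of form degree $j$ is $c^{(j)}$, put $\|c\|_t=\max_jt^j|c^{(j)}|$. For $x\in H^i$ let $\|x\|_t$ be the infimum over the cocycles representing $x$. We prove (cf. 3.5):

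**Theorem:** *For every sufficiently fine covering, and uniformly in $x\in H^i$ and $t\ge1$,*
$$\|x\|_t\asymp\max_\lambda t^\lambda|x_\lambda|.$$
*So the largest slope occurring in $x\ne0$ is $\lim_{t\to\infty}\log\|x\|_t/\log t$.*

The definition of $\|x\|_t$ involves neither a model nor a Frobenius.

Several ingredients come from earlier work. The link between Frobenius and the conjugate filtration in characteristic $p$ is due to Mazur and Berthelot–Ogus [BeO1, §8]. For smooth models over $W(k)$, the upper bound in the last theorem is essentially their result. Illusie and Raynaud [IR] related slopes to the conjugate filtration of the pro-complex $W_\bullet\Omega^\bullet$. That filtration contains all of the slope $q$ part, so it does not see cycles. Katz [Ka] reconstructed unit-root crystals from expansion coefficients of forms.

The contraction argument in 2.2 is that of Drinfeld–Kedlaya [DK, 3.1.4] and Caro–D'Addezio [CD]. Answering a question of Esnault, Kisin and Petrov, the latter show that on a smooth affine variety the map $H^i_{rig}\to H^i_{conv}$ kills slopes $<i-1$ and is injective on slopes $>i-1$. This amounts to the case $q=i-1$, with good reduction, of our first theorem. The use of the Cartier operator in 4.2 goes back to Raynaud [Il, 0.2.5]. For de Rham cohomology sheaves in the Berkovich topology, which we do not use, see Liu [Li].

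We do not prove the monodromy-weight conjecture, which is the main open problem behind [GK2], or any new case of the Tate conjecture. We also leave open the slope $q$ part of $G_q$ when $Y$ is singular.

*Notations:* We put $W=W(k)$ and $K_0=W[1/p]$, normalize $|p|=1/p$, and fix a uniformizer $\pi$ of $A$. The formal log scheme $T$ is $\operatorname{Spf}W$ with the log structure $1\mapsto0$. For $U\subset Y$ open, $]U[$ is its preimage in $X$. Finite dimensional vector spaces carry fixed norms. The letter $C$ denotes varying positive constants, and $\asymp$ means equality up to such constants.

## 1 Filtrations and norms on $H^*_{dR}(X)$

**1.1** Let $D^i=H^i_{crys}(Y/T)_{\mathbb Q}$, with Frobenius $\varphi$ and slope decomposition $D^i=\bigoplus D^i_\lambda$. Since $N\varphi=p\varphi N$, we have $N(D^i_\lambda)\subset D^i_{\lambda-1}$. For $e\in D^i_\lambda$ and $n\in\mathbb Z$,
$$|\varphi^ne|\asymp p^{-n\lambda}|e|.\tag{1}$$

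Let $E(u)\in W[u]$ be the minimal polynomial of $\pi$. Let $R$ be the $p$-adically completed divided power envelope of $(E)$ in $W[u]$, with log structure $1\mapsto u$ and Frobenius $u\mapsto u^p$. We use the following facts from [HK, §5], [Ts1, §4.4], [Hy] and [Ts2]. They depend only on the reductions of $\mathcal X$ modulo powers of $p$.

(a) There is a $K_0$-linear, $\varphi$-equivariant map $s:D^i\to H^i_{crys}(\mathcal X/R)_{\mathbb Q}$. Composed with the specialization $u\mapsto\pi$, it induces the Hyodo–Kato isomorphism $\rho:D^i\otimes_{K_0}K\cong H^i$, which respects cup products.

(b) $D^{2d}$ has the single slope $d$, and the cup product $D^i\times D^{2d-i}\to D^{2d}$ is nondegenerate and compatible with $\varphi$.

We put $H^i_\lambda=\rho(D^i_\lambda\otimes K)$ and write $x_\lambda$ for the components of $x\in H^i$. The notations $H^i_{<\lambda}$ and $H^i_{\le\lambda}$ have the obvious meaning.

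**1.2** For a finite affinoid covering $\mathfrak U$ of $X$, the alternating Čech–de Rham complex $\check C^m(\mathfrak U,\Omega^j_X)$ is a finite double complex of Banach spaces computing $H^*$. Choose Banach norms on its terms and define $\|c\|_t$ and $\|x\|_t$ as in the introduction. Another choice changes them by a factor bounded independently of $t$. The function $x\mapsto\|x\|_t$ is an ultrametric $K$-seminorm, increasing in $t$. Refining $\mathfrak U$ increases it by at most a constant factor.

**Lemma 1.3.** *Let $\mathcal F$ be an abelian sheaf on $X$ and let $a\ge c\ge1$. Then $\varinjlim_ZH^a(]Y\setminus Z[,\mathcal F)=0$, where $Z$ runs through the closed subsets of $Y$ of dimension $\le d-c$. In particular $H^a(X,\mathcal F)=0$ for $a>d$.*

*Proof:* Sheaves on $X$ are sheaves on the spectral space $\varprojlim Y'$, where $Y'$ runs through the special fibres of the admissible blow-ups of $\mathcal X$ [FK]. Let $Y_\circ=\bigcap_Z(Y\setminus Z)$ and let $Y'_\circ$ be its preimage in $Y'$.

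The closure in $Y'$ of a point of $Y'_\circ$ has dimension between $d-c+1$ and $d$. So $Y'_\circ$ is a noetherian spectral space of dimension $\le c-1$, and by Grothendieck's theorem its sheaf cohomology vanishes in degrees $\ge c$. Cohomology commutes with cofiltered limits of spectral spaces [St, 0A37]. Hence the group in question equals $H^a(\varprojlim Y'_\circ,\mathcal F)$, and this is zero. For the last statement take $c=d+1$. ∎

The complex $\tau_{\le q}\Omega^\bullet_X$ has no terms in degrees $>q$, so we get:

**Corollary 1.4.** *If $q<i$ and $x\in G_qH^i$, then $x$ vanishes in $H^i_{dR}(]Y\setminus Z[)$ for some closed $Z\subset Y$ of codimension $\ge i-q$.*

## 2 The crystalline Čech double complex $B^{\bullet\bullet}$

**2.1** Cover $\mathcal X$ by finitely many affine opens $\mathcal U_a$ of the form $\{E(u)=0\}\subset\mathcal Z_a$. Here $\mathcal Z_a$ is affine and étale over $\operatorname{Spf}W\{z_1,\dots,z_{d+1}\}$, and $u=z_1\cdots z_{m_a}$. Give $\mathcal Z_a$ the log structure defined by $u=0$ and the Frobenius lift $z_l\mapsto z_l^p$. It is log smooth over $\operatorname{Spf}W\{u\}$.

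For a nonempty set $I$ of indices let $\mathcal Z_I$ be the product of the $\mathcal Z_a$, $a\in I$, over $\operatorname{Spf}W\{u\}$. Let $\mathcal D_I$ be the completed log divided power envelope of $\mathcal U_I=\bigcap_{a\in I}\mathcal U_a$ in $\mathcal Z_I$. Put
$$B^{mj}=\prod_{|I|=m+1}\Gamma\big(\mathcal D_I,\mathcal O_{\mathcal D_I}\otimes\omega^j_{\mathcal Z_I/W\{u\}}\big).$$
This is a finite double complex of $p$-adically complete $W$-modules computing $H^*_{crys}(\mathcal X/R)$ [HK, §2].

The Frobenius lifts are divisible by $p$ on logarithmic $1$-forms. Hence $\varphi=p^j\varphi_j$ on $B^{mj}$, where the endomorphisms $\varphi_j$ commute with the Čech differential and satisfy $d\varphi_j=p\varphi_{j+1}d$.

Let $\mathfrak U_0$ be the covering of $X$ by the generic fibres of the $\mathcal U_a$. Restriction along $\mathcal U_I\to\mathcal D_I$ is a morphism of double complexes
$$r:B^{\bullet\bullet}\longrightarrow\check C^\bullet(\mathfrak U_0,\Omega_X^\bullet)$$
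with bounded image. It induces the specialization $u\mapsto\pi$, so $\rho=r\circ s$ on $D^i$.

**Proposition 2.2.** *We have $H^i_{<q}\subset G_qH^i$.*

*Proof:* Let $\tau B\subset B^{\bullet\bullet}$ consist of all forms of degree $<q$ and the closed forms of degree $q$, and put $\overline B=B^{\bullet\bullet}/\tau B$. The map $r$ sends $\tau B$ into the Čech complex of $\tau_{\le q}\Omega_X^\bullet$. So it suffices to show that the composite
$$f_0:D^i_{<q}\overset{s}{\longrightarrow}H^i(B)_{\mathbb Q}\longrightarrow H^i(\overline B)_{\mathbb Q}$$
is zero.

By (1) there is a lattice $L\subset D^i_{<q}$ on which $p^q\varphi^{-1}$ acts and is topologically nilpotent. For $j\ge q$ define an operator $\Psi$ on $\operatorname{Hom}_W(L,B^{mj})$ by
$$\Psi f=p^{j-q}\varphi_j\circ f\circ(p^q\varphi^{-1}).$$
It commutes with both differentials and is topologically nilpotent. Therefore $1-\Psi$ is bijective, with inverse $\sum_n\Psi^n$. The same holds on the closed, $\Psi$-stable submodule of maps into the closed $q$-forms.

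Thus $1-\Psi$ is an automorphism of the double complex $\operatorname{Hom}_W(L,\overline B)$, and hence of $\operatorname{Hom}_{K_0}(D^i_{<q},H^i(\overline B)_{\mathbb Q})$. On this space $\Psi f=\varphi f\varphi^{-1}$. Since $f_0$ commutes with $\varphi$, we have $(1-\Psi)f_0=0$, so $f_0=0$. ∎

**Proposition 2.3.** *For any finite affinoid refinement of $\mathfrak U_0$ we have $\|x\|_t\le Ct^\lambda|x|$ for all $x\in H^i_\lambda$ and $t\ge1$.*

*Proof:* It is enough to treat $\mathfrak U_0$. Choose a basis $(e_l)$ of $D^i_\lambda$ such that $s(e_l)$ is represented by a cocycle $c_l$ of $B^{\bullet\bullet}$. The component of $\varphi^nc_l$ of form degree $j$ is divisible by $p^{nj}$. Since $r(\varphi^nc_l)$ represents $\rho(\varphi^ne_l)$, we obtain
$$\|\rho(\varphi^ne_l)\|_{p^n}\le C\qquad\text{for all }n\ge0.$$
By (1), each $e_l$ is a linear combination of the $\varphi^ne_{l'}$ with coefficients of absolute value $\le Cp^{n\lambda}$. This proves the claim for $t=p^n$. The general case follows by monotonicity in $t$. ∎

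## 3 Bounded sequences of forms and the slope filtration

**3.1** Fix a sequence $\mathbf t=(t_n)$ of real numbers $\ge1$. For a quasi-compact open $U\subset X$, let $\mathcal K^j(U)$ consist of the sequences $(\omega_n)$ in the Banach space $\Omega_X^j(U)$ for which
$$t_n^j|\omega_n|\qquad\text{and}\qquad t_n^{j+1}|d\omega_n|$$
are bounded. Boundedness can be tested on a finite affinoid covering. So $\mathcal K^\bullet$ is a sheaf of differential graded algebras, with multiplicative projections $\operatorname{pr}_n:\mathcal K^\bullet\to\Omega_X^\bullet$.

Call a sequence $(x_n)$ in $H^i$ *$\mathbf t$-bounded* if $x_n=\operatorname{pr}_n\xi$ for a single $\xi\in H^i(X,\mathcal K^\bullet)$. Cup products of $\mathbf t$-bounded sequences are $\mathbf t$-bounded. There are two sources of such sequences.

(i) If $\|x_n\|_{t_n}$ is bounded for a fixed covering $\mathfrak U$, then $(x_n)$ is $\mathbf t$-bounded. Indeed, choose representing cocycles $c_n$ with $\|c_n\|_{t_n}$ bounded. Up to sign, $dc_n^{(j)}$ is the Čech coboundary of $c_n^{(j+1)}$. Hence $(c_n)$ is a Čech cocycle of $\mathcal K^\bullet$.

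(ii) If $x\in G_qH^i$ and $a_n\in K$ satisfy $|a_n|\le t_n^{-q}$, then $(a_nx)$ is $\mathbf t$-bounded. Indeed, $\omega\mapsto(a_n\omega)_n$ is a morphism $\tau_{\le q}\Omega_X^\bullet\to\mathcal K^\bullet$.

**Lemma 3.2.** *A $\mathbf t$-bounded sequence $(x_n)$ in $H^{2d}$ satisfies $|x_n|=O(t_n^{-d})$.*

*Proof:* By 1.3 the map $H^d(X,\mathcal K^d)\to H^{2d}(X,\mathcal K^\bullet)$ is surjective.

For a finite affinoid covering of an affinoid, the augmented Čech complex of $\Omega^d_X$ is an exact complex of Banach spaces. By the open mapping theorem it is strictly exact, so the augmented Čech complex of $\mathcal K^d$ is exact too. By Cartan's criterion, $\mathcal K^d$ has no higher cohomology on affinoids.

Hence the $x_n$ are represented by cocycles $c_n\in\check C^d(\mathfrak U_0,\Omega^d_X)$ with $|c_n|=O(t_n^{-d})$. The coboundaries have finite codimension in the cocycles, so they form a closed subspace. The map from cocycles to $H^{2d}$ is therefore continuous. ∎

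**Proposition 3.3.** *A $\mathbf t$-bounded sequence $(x_n)$ in $H^i$ satisfies $|x_{n,\lambda}|=O(t_n^{-\lambda})$ for every $\lambda$.*

*Proof:* Let $y\in H^{2d-i}_{d-\lambda}$, and choose $b_n\in K$ with $|b_n|\asymp t_n^{\lambda-d}$. By 2.3 and 3.1(i), the sequence $(b_ny)$ is $\mathbf t$-bounded. Applying 3.2 to $(b_nx_n\cup y)$ gives
$$|x_n\cup y|=O(t_n^{-\lambda}).$$
By 1.1(b) we have $x_n\cup y=x_{n,\lambda}\cup y$, and the pairing of $H^i_\lambda$ with $H^{2d-i}_{d-\lambda}$ is nondegenerate. Let $y$ run through a basis. ∎

**Theorem 3.4.** *We have $H^i_{<q}\subset G_qH^i\subset H^i_{\le q}$.*

*Proof:* The first inclusion is 2.2. For $x\in G_qH^i$ apply 3.1(ii) and 3.3 with $t_n=p^n$ and $a_n=p^{nq}$. We get $p^{-nq}|x_\lambda|=O(p^{-n\lambda})$, so $x_\lambda=0$ for $\lambda>q$. ∎

**Theorem 3.5.** *For every finite affinoid covering refining $\mathfrak U_0$ there is a $C$ such that, for all $x\in H^i$ and $t\ge1$,*
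$$C^{-1}\max_\lambda t^\lambda|x_\lambda|\le\|x\|_t\le C\max_\lambda t^\lambda|x_\lambda|.$$
*In particular $x\in H^i_{\le\lambda}$ if and only if $\|x\|_t=O(t^\lambda)$ as $t\to\infty$.*

*Proof:* The upper bound is 2.3. If the lower bound failed, then after scaling we would find $t_n\ge1$ and $x_n$ with $\|x_n\|_{t_n}\le1$ and $\max_\lambda t_n^\lambda|x_{n,\lambda}|\to\infty$. This contradicts 3.1(i) and 3.3. ∎

**3.6** Remarks. (1) A single cocycle always has an integral growth exponent. Fractional slopes arise from the infimum. On an elliptic curve with supersingular reduction, for instance, every nonzero $x\in H^1$ has $\|x\|_t\asymp t^{1/2}$.

(2) For $t\le1$ the same norms give the Hodge filtration: if $x\in\operatorname{Fil}^h\setminus\operatorname{Fil}^{h+1}$, then $\|x\|_t\asymp t^h$. Indeed, $x$ has a representative with components only in form degrees $\ge h$. Also, its image in the finite dimensional space $H^i(X,\Omega_X^\bullet/\Omega_X^{>h})$ is nonzero, so the components of degree $\le h$ of its representatives are bounded away from zero.

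## 4 Logarithmic forms in characteristic $p$

**4.1** In this section and the next, $k=\overline{\mathbb F}_p$. All varieties and maps under consideration are taken to be defined over a sufficiently large finite field with $\nu$ elements. We write $\Phi$ for the corresponding $k$-linear Frobenius endomorphism, and *weights* refer to its eigenvalues. The group $H^j_{crys}$ of a smooth proper variety is pure of weight $j$ ([KM], [CL]).

For a smooth $k$-scheme $S$ we write $H^j(S)=H^j(S,W\Omega^\bullet)$, and similarly with supports. We put
$$\Lambda^j(S)=\{\omega\in\Gamma(S,W\Omega^j):F\omega=\omega\}=\varprojlim_n\Gamma(S,W_n\Omega^j_{\log}),$$
see [Il, I.5.7]. These forms are closed.

An element of a $W$-module $M$ is *negligible* if it lies in $\bigcap_n(M_{tors}+p^nM)$. We write $M^{sep}$ for the quotient of $M$ by the negligible elements. This is functorial in $M$.

**Lemma 4.2.** *Let $S$ be a dense affine open in a smooth projective variety $\overline S$. Then $H^j(S)^{sep}$ is generated over $W$ by the image of $\Lambda^j(S)$.*

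*Proof:* The complex $\mathcal W^\bullet=\Gamma(S,W\Omega^\bullet)$ computes $H^*(S)$. We recall the following from [Il, I.3]. It is $p$-torsion free, and complete for the filtration $\operatorname{Fil}^n=V^n\mathcal W+dV^n\mathcal W$, with $\mathcal W/\operatorname{Fil}^1=\Gamma(S,\Omega^\bullet)$. Moreover $d^{-1}(p^n\mathcal W)=F^n\mathcal W$. In particular $F$ is bijective on the module $\mathcal Z$ of closed $j$-forms.

Let $\mathcal B\subset\mathcal Z$ be the preimage of $H^j(S)_{tors}$, and put $\mathcal N=\bigcap_n(\mathcal B+p^n\mathcal Z)$. Then $M=H^j(S)^{sep}$ equals $\mathcal Z/\mathcal N$. We make two observations.

(a) If $p^n\eta=d\alpha$, then $\alpha=F^n\alpha'$ and $\eta=F^nd\alpha'$. So $\mathcal B=\bigcup_nF^nd\mathcal W^{j-1}$. Since $F^{-m}d=dV^m$, it follows that $F$ is bijective on $\mathcal B$, $\mathcal N$ and $M$. It also follows that $F^{-m}\eta\to0$ in the $\operatorname{Fil}$-topology for every $\eta\in\mathcal N$.

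(b) If $V^n\beta$ is closed, then $d\beta=F^ndV^n\beta=0$, so $V^n\beta=p^nF^{-n}\beta\in p^n\mathcal Z$. Hence $\operatorname{Fil}^n\cap\mathcal Z\subset d\mathcal W^{j-1}+p^n\mathcal Z$.

By (b), the class of $\omega\in\mathcal Z$ in $M/pM$ depends only on its image $\overline\omega\in\Gamma(S,\Omega^j)$. Let $M_1\subset M/pM$ be the set of classes of those $\omega$ for which $\overline\omega$ has at most logarithmic poles at the generic points of $\overline S\setminus S$. This is a finite dimensional $k$-vector space.

On the forms $\overline\omega$, the map $F^{-1}$ induces the Cartier operator. This operator turns a pole of order $\le m$, measured against logarithmic forms, into one of order $\le\lfloor m/p\rfloor$. Thus $F^{-1}M_1\subset M_1$, with equality by dimension, and every element of $M/pM$ is sent into $M_1$ by a power of $F^{-1}$. So $M/pM=M_1$.

As $M$ is $p$-adically separated, it is finitely generated. Since $F$ is bijective on $M$ and $k$ is algebraically closed, $M$ is generated by $F$-invariant elements.

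Let $\omega\in\mathcal Z$ represent such an element. Then $F^{-1}\omega-\omega\in\mathcal N$, so by (a) the sequence $F^{-m}\omega$ converges to some $\omega_\infty\in\Lambda^j(S)$. Each $F^{-m}\omega$ is congruent to $\omega$ modulo $\mathcal N$. By (b), $\omega_\infty-\omega\in\mathcal B+p^n\mathcal Z$ for every $n$. So $\omega_\infty$ and $\omega$ have the same class in $M$. ∎

**Lemma 4.3.** *For every smooth variety $S$, the space $\Lambda^j(S)_{\mathbb Q}$ is finite dimensional over $\mathbb Q_p$, with weights $\ge j$. If $S$ is a dense open in a smooth projective $\overline S$, its part of weight $j$ is $\Lambda^j(\overline S)_{\mathbb Q}$.*

*Proof:* We use induction on $j$, the case $j=0$ being clear. Pullback along a dominant generically étale map is injective on $\Lambda^j$. By de Jong's theorem [dJ] we may therefore assume that $\overline S$ exists.

The space $\Lambda^j(\overline S)_{\mathbb Q}$ embeds in $H^j(\overline S)_{\mathbb Q}$ and has finite dimension [Il, II.3, II.5], so it is pure of weight $j$. The Gersten resolution of $W_n\Omega^j_{\log}$ [GS] gives an exact sequence
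$$0\longrightarrow\Lambda^j(\overline S)\longrightarrow\Lambda^j(S)\overset{\partial}{\longrightarrow}\bigoplus_a\Lambda^{j-1}(S_a).$$
Here the $S_a$ are suitable smooth dense opens in the divisorial components of $\overline S\setminus S$. Since $\partial\Phi=\nu\Phi\partial$, the induction hypothesis shows that the cokernel of the first map has finite rank and weights $\ge(j-1)+2$. ∎

## 5 The critical slope and algebraic cycles

**5.1** Suppose that $\mathcal X$ is smooth, so that $D^i=H^i(Y)_{\mathbb Q}$. Fix $q<i$ and put $c=i-q$.

In this case $\rho$ is the Berthelot–Ogus isomorphism [BeO2, 1.3, 2.4], which we recall. For large $m$, the $m$-th power of Frobenius on $\mathcal X\otimes\mathbb Z/p$ factors through $Y$. This gives a morphism
$$g:W\Omega_Y^\bullet\longrightarrow\Omega^\bullet_{\mathcal X}$$
in the derived category of sheaves on $Y$. For every open $U\subset Y$, it identifies $H^i_{dR}(]U[)$ with the scalar extension of $H^i(U)$ along $W\xrightarrow{\sigma^m}W\to K$, where $\sigma$ is the Witt vector Frobenius. For $U=Y$ it induces $\rho\varphi^m$.

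We use the Gysin maps with supports of [Gr, II] and [CR, §2]. They are compatible with composition and with restriction to opens. A Gysin map $f_*$ of relative dimension $-c$ satisfies $\Phi f_*=\nu^cf_*\Phi$ and $\varphi f_*=p^cf_*\varphi$.

Let $\operatorname{Con}^c\subset D^i$ be as in the introduction. Let $\widetilde D\subset D^i$ be the subspace of classes that vanish in $H^i(Y\setminus Z)_{\mathbb Q}$ for some closed $Z$ of codimension $\ge c$. Both subspaces are $\varphi$-stable, and $\operatorname{Con}^c\subset\widetilde D$.

**Proposition 5.2.** *We have $G_qH^i=\rho(\widetilde D\otimes K)$.*

*Proof:* The inclusion $\subset$ follows from 1.4 and 5.1.

For the converse we use [CHK, 5.1.10, 5.1.11, 5.4]. Over an infinite field, if a cohomology theory with supports on smooth schemes satisfies étale excision and the projective bundle formula for $\mathbb P^1$, then its Cousin complexes are flasque resolutions of its Zariski cohomology sheaves. Both hypotheses hold for $W_n\Omega^\bullet$ compatibly in $n$, hence for $W\Omega^\bullet_{\mathbb Q}$.

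So the cohomology sheaves $\mathcal H^b$ of $W\Omega^\bullet_{\mathbb Q}$ satisfy $H^a_Z(Y,\mathcal H^b)=0$ for $a<\operatorname{codim}Z$. It follows that $H^i_Z(Y,\tau_{>q}W\Omega_{\mathbb Q}^\bullet)=0$ when $\operatorname{codim}Z\ge c$. Hence $\widetilde D$ comes from $H^i(Y,\tau_{\le q}W\Omega^\bullet_{\mathbb Q})$. Now apply $g$ and pull back to $X$. ∎

**Lemma 5.3.** *Let $U$ be smooth and affine, with étale coordinates $z_1,\dots,z_d$, and let $Z^\circ=\{z_1=\dots=z_c=0\}$. Then the Gysin map induces a surjection*
$$H^{i-2c}(Z^\circ)^{sep}\longrightarrow H^i_{Z^\circ}(U)^{sep}.$$

*Proof:* Lift $U$ and its coordinates to a smooth formal $W$-scheme $\mathcal U$, and let $\mathcal S\subset\mathcal U$ be the corresponding lift of $Z^\circ$. The completion of $\mathcal U$ along $\mathcal S$ is isomorphic to that of $\mathcal S\times\mathbb A^c$ along the zero section.

The polar parts of forms in one variable decompose as
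$$\Omega^\bullet_{W[z^{\pm1}]}/\Omega^\bullet_{W[z]}=\bigoplus_{a\le0}P_a.$$
Here $P_0=W\,d\!\log z$, placed in degree $1$. For $a<0$, the complex $P_a$ is $Wz^a\to Wz^a\,d\!\log z$, with differential multiplication by $a$.

Consequently $H^i_{Z^\circ}(U)$ is the cohomology in degree $i-c$ of the $p$-adically completed direct sum of the complexes
$$E_{\mathbf a}=\Gamma(\mathcal S,\Omega^\bullet_{\mathcal S})\otimes P_{a_1}\otimes\dots\otimes P_{a_c},\qquad\mathbf a\in\mathbb Z_{\le0}^c.$$
Up to sign, the Gysin map is the inclusion of $E_0$, namely $\omega\mapsto\omega\wedge d\!\log z_1\wedge\dots\wedge d\!\log z_c$.

If $a_l\ne0$, multiplication by $a_l$ is null-homotopic on $E_{\mathbf a}$. Consider a cocycle $\sum_{\mathbf a\ne0}e_{\mathbf a}$. Every finite partial sum has a torsion class. For any $n$, a suitable tail of the sum is $p^n$ times a cocycle. So the class of the whole sum is negligible. ∎

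**Lemma 5.4.** *Let $Z'\subset Z\subset Y$ be closed, with $\operatorname{codim}Z'\ge c+1$. Suppose that $\tilde x\in H^i_Z(Y)$ has negligible restriction to $H^i_{Z\setminus Z'}(Y\setminus Z')$. Then its image $x\in H^i(Y)$ has zero component in $D^i_q$.*

*Proof:* We may assume $q\le d$, since otherwise $D^i_q=0$. The space $D^{2d-i}_{d-q}$ is spanned by vectors $y$ with $\varphi y=p^{d-q}y$. By duality it suffices to prove $x\cup y=0$ for each of these.

After scaling, $y$ comes from $\varprojlim_nH^{d-c}_{\text{ét}}(Y,W_n\Omega^{d-q}_{\log})$ [Mi, 1.15]. So for every $n$ its image in $H^{2d-i}(Y,W_n\Omega^\bullet)$ comes from the étale cohomology of $\tau_{\le d-q}W_n\Omega^\bullet$.

Fix $b\ge1$. By negligibility there is an $a$ such that the restriction of $p^a\tilde x$ is divisible by $p^n$, where $n=a+b$. Thus the image of $p^ax$ in $H^i(Y,W_n\Omega^\bullet)$ comes from $H^i_{Z'}(Y,W_n\Omega^\bullet)$.

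The sheaf $\mathcal H^j(W_n\Omega^\bullet)$ is isomorphic to $W_n\Omega^j$ [IR, III.1.4], which is an iterated extension of vector bundles [Il, I.3.9]. Its cohomology therefore vanishes above degree $d$, and its cohomology with supports in $Z'$ vanishes in degrees $\le c$. The second property gives
$$H^i_{Z'}(Y,\tau_{\ge q}W_n\Omega^\bullet)=0.$$
Hence the image of $p^ax$ comes from $\tau_{\le q-1}W_n\Omega^\bullet$.

The image of $p^ax\cup y$ then comes from $H^{2d}_{\text{ét}}(Y,\tau_{\le d-1}W_n\Omega^\bullet)$, which is zero by the first property. Now $H^{2d}(Y)$ is a finite free $W$-module whose reduction modulo $p^n$ is $H^{2d}(Y,W_n\Omega^\bullet)$. So $x\cup y$ is divisible by $p^b$. As $b$ was arbitrary, $x\cup y=0$. ∎

**Theorem 5.5.** *Suppose that $\mathcal X$ is smooth and $k=\overline{\mathbb F}_p$. For $q<i$,*
$$G_qH^i=H^i_{<q}\oplus\rho\big((\operatorname{Con}^{i-q}\cap D^i_q)\otimes K\big).$$
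*In particular $G_qH^i=H^i_{<q}$ for $i>2q$, and $G_qH^{2q}$ is the direct sum of $H^{2q}_{<q}$ and the $K$-span of the classes of codimension $q$ cycles on $Y$.*

*Proof:* By 3.4 and 5.2 we have $\widetilde D=D^i_{<q}\oplus(\widetilde D\cap D^i_q)$. Let $Z\subset Y$ be closed of pure codimension $c$, and let
$$\beta:H^i_Z(Y)_{\mathbb Q}\longrightarrow D^i\longrightarrow D^i_q$$
be the natural map followed by the projection. It remains to show that the image of $\beta$ lies in $\operatorname{Con}^c$.

For each irreducible component $Z_l$ of $Z$ choose a generically étale alteration $f_l:\overline S_l\to Z_l$ with $\overline S_l$ smooth and projective [dJ]. Choose an affine neighbourhood $U_l\subset Y$ of the generic point of $Z_l$ such that:

- $U_l$ meets no other component of $Z$;
- $U_l$ and $Z_l^\circ=Z_l\cap U_l$ are as in 5.3;
- $S_l=f_l^{-1}(Z_l^\circ)$ is finite étale over $Z_l^\circ$.

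Put $Z'=Z\setminus\bigcup_lZ_l^\circ$ and $j=i-2c$. By excision, restriction to $Y\setminus Z'$ gives a map
$$\theta:H^i_Z(Y)_{\mathbb Q}\longrightarrow M=\bigoplus_lH^i_{Z_l^\circ}(U_l)^{sep}\otimes\mathbb Q.$$
By 5.4, $\beta$ factors through a $\Phi$-equivariant map $\overline\beta:\operatorname{Im}\theta\to D^i_q$.

The trace $H^j(S_l)\to H^j(Z_l^\circ)$ is rationally surjective. By 5.3 and 4.2, the Gysin maps therefore induce a surjection
$$\bigoplus_l\Lambda^j(S_l)\otimes_{\mathbb Z_p}K_0\longrightarrow M,$$
which raises weights by $2c$. (If $j<0$, this says that $M=0$.)

By 4.3, $M$ is finite dimensional with weights $\ge i$. Its part of weight $i$ is spanned by the classes $\theta(f_{l*}\omega)$ with $\omega\in\Lambda^j(\overline S_l)$. Hence $\operatorname{Im}\theta$ is the sum of the span of these classes and a subspace of weights $>i$.

The map $\overline\beta$ kills the second summand, because $D^i$ is pure of weight $i$. It sends the first into $\operatorname{Con}^c$, because $\operatorname{Con}^c$ is stable under the projection to $D^i_q$. This proves the formula.

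Finally, $\operatorname{Con}^{i-q}$ is zero for $i>2q$. For $i=2q$ it is the span of the cycle classes, which have slope $q$. ∎

Call $e\in D^{2q}$ a *Tate class* if it is fixed by a power of $\nu^{-q}\Phi$. Such a class has slope $q$. The crystalline Tate conjecture asserts that Tate classes lie in the $K_0$-span of the cycle classes. So we obtain:

**Corollary 5.6.** *The crystalline Tate conjecture holds for $Y$ in codimension $q$ if and only if $\rho(e)$ comes from $H^{2q}(X,\tau_{\le q}\Omega_X^\bullet)$ for every Tate class $e$.*

## 6 The Čech filtration and $N$

We return to a strictly semistable $\mathcal X$ with arbitrary perfect residue field.

**Corollary 6.1.** *For all $r\ge0$,*
$$N^r(H^i)\subset F_C^rH^i\subset G_{i-r}H^i\subset H^i_{\le i-r}.$$

*Proof:* The first inclusion is [GK2, §7] and the last is 3.4. For the middle one, let $\mathcal I^\bullet$ be an injective resolution of $\Omega^\bullet_X$. A class in $F_C^rH^i$ is represented, on the covering by tubes, by a cocycle in $\bigoplus_{m\ge r}\check C^m(\mathcal I^{i-m})$. Its component with $m=r$ consists of closed sections. So it is a cocycle of $\tau_{\le i-r}\mathcal I^\bullet$. ∎

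**6.2** Examples. (1) Let $X$ be a quotient of Drinfel'd's symmetric space. Then $F_C^rH^d=H^d_{\le d-r}$ by [GK1]. By 6.1 we get $G_qH^d=H^d_{\le q}$, so the upper bound in 3.4 is attained.

(2) By 5.5, the lower bound is attained for good reduction over $\overline{\mathbb F}_p$ whenever $i>2q$. For a surface with such reduction,
$$G_1H^2=H^2_{<1}\oplus(\operatorname{NS}(Y)\otimes K),$$
whereas $F_C^1H^2=0$ for the smooth model.

Since $N$ lowers slopes by one, 3.4 and 3.5 give bounds for $N$ in terms of $X$ alone:

**Corollary 6.3.** *On a covering as in 3.5 we have $\|Nx\|_t\le Ct^{-1}\|x\|_t$ for all $x\in H^i$ and $t\ge1$. If $G_aH^i=0$ and $G_bH^i=H^i$ with $a\le b$, then $N^{b-a+1}=0$ on $H^i$.*

**6.4** Finally, let $\mathcal X$ be the completion of a proper strictly semistable scheme, and suppose that $\operatorname{Fil}^{i-c}H^i=0$ for some $c\ge1$. By weak admissibility [Ts1], all slopes of $H^i$ are $\le i-c-1$. Then 3.4 and 1.4 give a closed $Z\subset Y$ of codimension $\ge c$ such that
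$$H^i_{dR}(X)\longrightarrow H^i_{dR}(]Y\setminus Z[)$$
is zero. This is an analytic counterpart of the generalized Hodge conjecture, with a loss of one in the codimension. For $c=1$ and good reduction it follows from [CD].
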